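\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\su}{\lie{su}}
\newcommand{\spin}{\lie{spin}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-Abelian symmetry of rank four]{\( \Spin(7) \)-manifolds with
non-Abelian symmetry of rank four}
\author{Claude}
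\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Madsen and Swann: a non-Abelian,
  compact, connected group extending the torus symmetry of a complete,
  simply-connected, toric manifold of holonomy \( \Spin(7) \) has
  cohomogeneity two and is finitely covered by \( T^{3} \times \SU(2) \).
  A count of fixed vectors replaces the classification of principal orbits, and
  one evaluation of \( d\Phi = 0 \) replaces the graph of the multi-moment map.
  The argument applies to any connected torsion-free \( \Spin(7) \)-manifold
  with vanishing first Betti number, without assuming completeness or full
  holonomy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Large symmetry groups have been a source of metrics with exceptional holonomy
since the first complete examples were found by Bryant \& Salamon~\cite{BS}.
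In dimension seven, those authors and Foscolo, Haskins \&
Nordstr\"om~\cite{FHN:families} obtained \( G_{2} \)-metrics that have
cohomogeneity one under groups of rank three, and whose maximal tori act in the
manner of toric geometry.
For \( \Spin(7) \)-manifolds the corresponding torus is~\( T^{4} \).
This toric theory was developed by Madsen \& Swann~\cite{MS:toric}, and complete
examples with full holonomy have been constructed by
Cavalleri~\cite{Cavalleri}.

Madsen \& Swann \cite[Theorem~4.2]{MS:larger} showed that the cohomogeneity-one
examples have no counterpart in dimension eight.
On a complete, simply-connected manifold with holonomy \( \Spin(7) \), a
non-Abelian, compact, connected symmetry group containing \( T^{4} \) must be
\( T^{3} \times \SU(2) \), up to finite covers, and must have cohomogeneity two.
Their proof first tests the possible simple factors of the group against the
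subalgebras of~\( \lie{g}_{2} \), arriving at five types of principal orbit.
The four types of cohomogeneity one are then excluded using the Cheeger-Gromoll
Theorem, homotopy sequences and, in the last case, an explicit model of the
singular orbit together with the graph of the multi-moment map.

The purpose of this paper is to give a simpler proof.
We count the tangent vectors fixed by a maximal torus of a stabiliser.
This yields one inequality, which proves the theorem whenever the cohomogeneity
is at least two.
In cohomogeneity one, a comparison of dimensions leaves two Lie algebras.
The first is excluded by the same count, and the second by evaluating
\( d\Phi = 0 \) on five Killing fields at one point.
No list of subgroups and no multi-moment map is needed.
Moreover, completeness and full holonomy play no role, and simple connectivity
may be weakened to \( b_{1}(M) = 0 \).

Several of the ideas have precedents.
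Counting the fixed vectors of such a torus is a standard device for
transformation groups, see Bredon \cite[Chapter~IV]{Bredon} and
P\"uttmann~\cite{Puttmann}, and the bound of two on the rank of a stabiliser
appears for toric \( \Spin(7) \)-manifolds in \cite[\S2]{MS:toric}.
From~\cite{MS:larger} we keep the strategy of retracting onto one orbit to
constrain the centre of the group, and the exclusion of \( \bR + 3\su(2) \) by a
central element with too many fixed vectors.
Our use of \( d\Phi = 0 \) is a pointwise analogue of the condition
\( c_{1} \cup [\omega] = 0 \) for torus bundles over Calabi-Yau manifolds in
\cite{FHN:bundles,Cavalleri}.
None of the results of these papers on special holonomy is assumed in the proof.

Section~\ref{sec:weights} contains the linear algebra, and
Section~\ref{sec:stabilisers} applies it to stabilisers.
In Section~\ref{sec:betti} we rule out cohomogeneity one and state the resulting
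theorem.

\section{Abelian subalgebras of \texorpdfstring{\( \spin(7) \)}{spin(7)}}
\label{sec:weights}

Write \( V = \bC^{4} = L_{0} + L_{1} + L_{2} + L_{3} \) as the sum of its
coordinate lines, and let \( \omega \) be the standard K\"ahler form.
The group \( \Spin(7) \leqslant \mathrm{SO}(8) \) is the stabiliser of
\begin{equation*}
  \Phi_{0} = \tfrac{1}{2}\omega^{2}
  + \re(dz^{0} \wedge dz^{1} \wedge dz^{2} \wedge dz^{3}),
\end{equation*}
see Joyce \cite[Chapter~10]{Joyce}.
It contains \( \SU(4) \), and both groups have rank three.
Hence any Abelian subalgebra \( \lie{s} \) of \( \spin(7) \) is conjugate to an
algebra of diagonal matrices in~\( \su(4) \).
We write \( V^{\lie{s}} \) for the real subspace annihilated by~\( \lie{s} \).

\begin{lemma}
  \label{lem:weights}
  Let \( \lie{s} \) be a non-zero Abelian subalgebra of \( \spin(7) \).
  \begin{enumerate}
  \item\label{item:bound} We have
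    \( \dim V^{\lie{s}} \leqslant 6 - 2\dim\lie{s} \).
  \item\label{item:Cayley} Suppose \( \dim\lie{s} = 2 = \dim V^{\lie{s}} \).
    If \( P \) is an \( \lie{s} \)-invariant real two-plane other than
    \( V^{\lie{s}} \), then \( \Phi_{0} \) restricts to a volume form on
    \( V^{\lie{s}} + P \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take \( \lie{s} \) to be diagonal, with weight
  \( \lambda_{j} \in \lie{s}^{*} \) on~\( L_{j} \).
  The four weights span \( \lie{s}^{*} \) and sum to zero, so at least
  \( \dim\lie{s} + 1 \) of them are non-zero.
  This gives~\ref{item:bound}.

  In~\ref{item:Cayley}, we may assume \( V^{\lie{s}} = L_{0} \).
  Then \( \lambda_{1},\lambda_{2},\lambda_{3} \) span a plane and sum to zero,
  so any two of them are linearly independent.
  Thus \( L_{1},L_{2},L_{3} \) are inequivalent irreducible real modules, and
  \( P = L_{j} \) for some \( j > 0 \).
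  On \( L_{0} + L_{j} \), the first term of \( \Phi_{0} \) is a volume form and
  the second vanishes.
\end{proof}

\section{Stabilisers for groups of rank at least four}
\label{sec:stabilisers}

From now on, \( M \) is a connected eight-manifold with a
\( \Spin(7) \)-structure, that is, a four-form \( \Phi \) linearly equivalent to
\( \Phi_{0} \) at each point.
We let \( G \) be a non-Abelian, compact, connected Lie group of rank at least
four that acts almost effectively on~\( M \) and preserves~\( \Phi \), and so
also the induced metric.

Write \( \lie{g} = \lie{z} + \lie{g}' \), where \( \lie{z} \) is the centre and
\( \lie{g}' = [\lie{g},\lie{g}] \), and put
\( \ell = \rank\lie{g}' \geqslant 1 \).
There are at least \( \ell \) positive roots, and exactly \( \ell \) only when
\( \lie{g}' \) is a sum of copies of~\( \su(2) \).
Therefore
\begin{equation}
  \label{eq:roots}
  \dim\lie{g} \geqslant 4 + 2\ell,
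  \quad\text{with equality only for }
  \lie{g} = \bR^{4-\ell} + \ell\,\su(2).
\end{equation}

For \( p \in M \), let \( \lie{g}_{p} \) be the Lie algebra of the stabiliser.
A Killing field is determined by its one-jet at~\( p \), so \( \lie{g}_{p} \)
acts faithfully on \( T_{p}M \cong V \), as a subalgebra of~\( \spin(7) \).
Evaluating the vector fields of the action at~\( p \) gives an equivariant map
\( X \mapsto X_{p} \) with kernel~\( \lie{g}_{p} \), so
\begin{equation*}
  T_{p}M \cong \lie{g}/\lie{g}_{p} + N_{p}
\end{equation*}
as \( \lie{g}_{p} \)-modules, where \( N_{p} \) is the normal space to the
orbit.
An element of \( \lie{z} \cap \lie{g}_{p} \) annihilates the first summand, so
Lemma~\ref{lem:weights}\ref{item:bound} shows that
\begin{equation}
  \label{eq:centre}
  \lie{z} \cap \lie{g}_{p} = 0
  \quad\text{whenever } \dim(G \cdot p) > 4.
\end{equation}

Now suppose \( \lie{g}_{p} \ne 0 \).
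Let \( \lie{s} \) be a maximal Abelian subalgebra of~\( \lie{g}_{p} \), and let
\( \lie{c} \) be the centraliser of \( \lie{s} \) in~\( \lie{g} \).
Since \( \lie{c} \cap \lie{g}_{p} = \lie{s} \), the space
\( (T_{p}M)^{\lie{s}} \) contains \( \lie{c}/\lie{s} + N_{p}^{\lie{s}} \).
Lemma~\ref{lem:weights}\ref{item:bound} thus gives the main inequality
\begin{equation}
  \label{eq:main}
  \dim\lie{c} + \rank\lie{g}_{p} + \dim N_{p}^{\lie{s}} \leqslant 6.
\end{equation}
Here \( \dim\lie{c} \geqslant 4 \), because \( \lie{s} \) lies in a maximal
Abelian subalgebra of~\( \lie{g} \).
In particular, \( \rank\lie{g}_{p} \leqslant 2 \).

Recall from the principal orbit theorem \cite[Chapter~IV]{Bredon} that a
principal stabiliser~\( H \) acts trivially on the normal space, and that every
stabiliser contains a conjugate of~\( H \).
At a principal point, the last term on the left of~\eqref{eq:main} is therefore
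the cohomogeneity~\( m \).
If \( m \geqslant 2 \), then \eqref{eq:main} cannot hold, so \( \lie{h} = 0 \)
and \( \dim\lie{g} = 8 - m \leqslant 6 \).
By~\eqref{eq:roots}, this forces \( \ell = 1 \), \( m = 2 \) and
\( \lie{g} = \bR^{3} + \su(2) \).
If \( m = 1 \) and \( \lie{h} \ne 0 \), then \eqref{eq:main} gives
\( \rank\lie{h} = 1 \) and \( \dim\lie{c} = 4 \).
We have proved the following.

\begin{proposition}
  \label{prop:count}
  For \( M \) and \( G \) as above, every stabiliser has rank at most two.
  If the cohomogeneity is at least two, then it equals two, \( \lie{h} = 0 \)
  and \( \lie{g} = \bR^{3} + \su(2) \).
  If the cohomogeneity is one, then \( \lie{h} \) is \( 0 \), \( \bR \) or
  \( \su(2) \), and each non-zero element of \( \lie{h} \) has a
  four-dimensional centraliser in~\( \lie{g} \).  \qed
\end{proposition}

\section{Manifolds with vanishing first Betti number}
\label{sec:betti}

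Assume in addition that \( d\Phi = 0 \) and \( b_{1}(M) = 0 \).
The first condition says that \( \Phi \) is parallel, by
Fern\'andez~\cite{Fernandez}, and so the metric is Ricci-flat, see
\cite[Chapter~10]{Joyce}.
By Bochner's theorem \cite[Theorem~1.84]{Besse}, a Killing field on a compact
Ricci-flat manifold is parallel, and hence dual to a harmonic one-form.
As \( b_{1}(M) = 0 \), it follows that \( M \) is not compact.
In particular, \( G \) is not transitive.

Suppose, for a contradiction, that the cohomogeneity is one.
By Mostert~\cite{Mostert}, see also \cite[\S IV.8]{Bredon}, a connected,
non-compact manifold of cohomogeneity one under a compact group is either the
product of a principal orbit with~\( \bR \) or a vector bundle over its only
non-principal orbit.
In both cases \( M \) deformation retracts onto an orbit \( G \cdot p = G/K \),
so \( b_{1}(G/K) = 0 \).
We choose the principal stabiliser so that \( H \leqslant K \).

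A non-zero linear form on \( \lie{g} \) vanishing on \( \lie{k} + \lie{g}' \)
would define a closed, invariant, nowhere zero one-form on~\( G/K \).
On a compact manifold such a form is not exact.
Hence \( \lie{k} + \lie{g}' = \lie{g} \).
As \( [\lie{k},\lie{k}] \subset \lie{g}' \), the centre \( \lie{z}(\lie{k}) \)
of \( \lie{k} \) already surjects onto \( \lie{g}/\lie{g}' \cong \lie{z} \).
Together with Proposition~\ref{prop:count} and~\eqref{eq:roots}, this gives
\begin{gather}
  \label{eq:ranks}
  4 - \ell \leqslant \dim\lie{z} \leqslant \dim\lie{z}(\lie{k})
  \leqslant \rank\lie{k} \leqslant 2,\\
  \label{eq:dimensions}
  4 + 2\ell \leqslant \dim\lie{g} = 7 + \dim\lie{h} \leqslant 10.
\end{gather}
Thus \( \ell \) is \( 3 \) or~\( 2 \).

\smallbreak

\emph{The case \( \ell = 3 \).}
Equality holds throughout~\eqref{eq:dimensions}, so
\( \lie{g} = \bR + 3\su(2) \) and \( \lie{h} = \su(2) \).
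By~\eqref{eq:ranks}, \( \lie{k} \) has a non-zero central element~\( X \) and
has rank at most two.
Hence \( \lie{k} = \bR X + \lie{h} \) and \( \dim G/K = 6 \).
If \( \lie{h} \) projected to zero in one of the \( \su(2) \)-summands
of~\( \lie{g} \), its elements would have centralisers of dimension at least
six, contrary to Proposition~\ref{prop:count}.
So \( \lie{h} \), being simple, projects onto each of these summands.
As \( X \) commutes with~\( \lie{h} \), it has no component in any of them.
Thus \( X \in \lie{z} \cap \lie{k} \), contradicting~\eqref{eq:centre}.

\smallbreak

\emph{The case \( \ell = 2 \).}
Equality holds throughout~\eqref{eq:ranks}, so \( \lie{k} \) is Abelian of
dimension two and is a complement to~\( \lie{g}' \).
Its subalgebra \( \lie{h} \) is not \( \su(2) \), so
\( \dim\lie{h} \leqslant 1 \).
Now \eqref{eq:dimensions} and~\eqref{eq:roots} give
\( \lie{g} = \bR^{2} + 2\su(2) \) and \( \dim G/K = 6 \).
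By~\eqref{eq:centre}, the Abelian subalgebra \( \lie{z} + \lie{k} \) has
dimension four, and so is maximal Abelian.
We may therefore choose bases \( X_{i},Y_{i},Z_{i} \), \( i = 1,2 \), of the two
\( \su(2) \)-summands with \( [X_{i},Y_{i}] = Z_{i} \), cyclically, and
\begin{equation}
  \label{eq:Cartan}
  \lie{z} + \lie{k} = \lie{z} + \bR Z_{1} + \bR Z_{2}.
\end{equation}

Let \( \alpha \) be the pull-back of \( \Phi \) under the orbit map
\( G \to M \), \( a \mapsto a \cdot p \).
This is a closed, left-invariant four-form, given on \( \lie{g} \) by
\begin{equation*}
  \alpha(A,B,C,D) = \Phi(A_{p},B_{p},C_{p},D_{p}),
\end{equation*}
so it vanishes when any argument lies in~\( \lie{k} \).
By~\eqref{eq:Cartan}, there is a \( U \in \lie{z} \) with
\( U - Z_{1} \in \lie{k} \).
The only non-zero brackets among \( X_{1},Y_{1},X_{2},Y_{2},U \) are
\( [X_{i},Y_{i}] = Z_{i} \).
The formula for the exterior derivative of a left-invariant form thus gives
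\begin{equation*}
  \begin{split}
    0 = d\alpha(X_{1},Y_{1},X_{2},Y_{2},U)
    &= -\alpha(Z_{1},X_{2},Y_{2},U) - \alpha(Z_{2},X_{1},Y_{1},U) \\
    &= -\alpha(Z_{2},X_{1},Y_{1},Z_{1}),
  \end{split}
\end{equation*}
where in the last step we replaced \( U \) by~\( Z_{1} \).

On the other hand, evaluation at \( p \) is injective on~\( \lie{g}' \), since
\( \lie{k} \cap \lie{g}' = 0 \).
By~\eqref{eq:Cartan}, \( \lie{k} \) commutes with \( Z_{1} \) and \( Z_{2} \),
so their values at~\( p \) lie in \( (T_{p}M)^{\lie{k}} \), and they span this
space by Lemma~\ref{lem:weights}\ref{item:bound}.
Again by~\eqref{eq:Cartan}, the values of \( X_{1} \) and \( Y_{1} \) span a
second \( \lie{k} \)-invariant plane.
Lemma~\ref{lem:weights}\ref{item:Cayley} now says that
\( \alpha(Z_{2},X_{1},Y_{1},Z_{1}) \ne 0 \), a contradiction.

\smallbreak

The cohomogeneity is therefore at least two, and Proposition~\ref{prop:count}
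applies.
A compact, connected group with Lie algebra \( \bR^{3} + \su(2) \) is finitely
covered by the product of its central torus with \( \SU(2) \), so we obtain our
main result.

\begin{theorem}
  \label{thm:main}
  Let \( M \) be a connected eight-manifold with \( b_{1}(M) = 0 \) and a
  torsion-free \( \Spin(7) \)-structure~\( \Phi \).
  Let \( G \) be a non-Abelian, compact, connected Lie group of rank at least
  four acting almost effectively on \( M \) and preserving~\( \Phi \).
  Then \( G \) is finitely covered by \( T^{3} \times \SU(2) \), its principal
  stabilisers are finite, and the action has cohomogeneity two.  \qed
\end{theorem}

A simply-connected manifold has \( b_{1} = 0 \), and a group containing
\( T^{4} \) has rank at least four.
Also, when the holonomy is all of \( \Spin(7) \), the only parallel four-forms
are the constant multiples of~\( \Phi \), so a connected group of isometries
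automatically preserves~\( \Phi \).
Hence Theorem~\ref{thm:main} contains \cite[Theorem~4.2]{MS:larger}.

\begin{corollary}[Madsen \& Swann]
  Let \( T^{4} \) act effectively by symmetries of a complete, simply-connected
  eight-manifold whose holonomy is \( \Spin(7) \).
  Any non-Abelian, compact, connected group of symmetries that extends this
  action and is almost effective has cohomogeneity two and is finitely covered
  by \( T^{3} \times \SU(2) \).  \qed
\end{corollary}

\begin{remark}
  The hypothesis \( b_{1}(M) = 0 \) cannot be dropped, and without it both of
  the Lie algebras excluded above occur.
  The product of a circle with the \( G_{2} \)-manifold
  \( S^{3} \times \bR^{4} \) of~\cite{BS} has cohomogeneity one under
  \( S^{1} \times \SU(2)^{3} \).
  Similarly, the products of a circle with the \( G_{2} \)-manifolds
  of~\cite{FHN:families} have cohomogeneity one under
  \( T^{2} \times \SU(2)^{2} \).
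\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic
Press, New York, 1972.

\bibitem{BS}
R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete
metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem{Cavalleri}
N.~Cavalleri, \emph{Complete non-compact \( \Spin(7) \)-manifolds from
\( T^{2} \)-bundles over AC Calabi Yau manifolds}, 2024, arXiv:2407.19486.

\bibitem{Fernandez}
M.~Fern\'andez, \emph{A classification of Riemannian manifolds with structure
group \( \Spin(7) \)}, Ann. Mat. Pura Appl. (4) \textbf{143} (1986), 101--122.

\bibitem{FHN:bundles}
L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Complete non-compact
\( G_{2} \)-manifolds from asymptotically conical Calabi-Yau 3-folds}, Duke
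Math. J. \textbf{170} (2021), 3323--3416, arXiv:1709.04904.

\bibitem{FHN:families}
L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Infinitely many new families of
complete cohomogeneity one \( G_{2} \)-manifolds: \( G_{2} \) analogues of the
Taub-NUT and Eguchi-Hanson spaces}, J. Eur. Math. Soc. \textbf{23} (2021),
2153--2220, arXiv:1805.02612.

\bibitem{Joyce}
D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University
Press, Oxford, 2000.

\bibitem{MS:toric}
T.~B. Madsen and A.~Swann, \emph{Toric geometry of \( \Spin(7) \)-manifolds},
Int. Math. Res. Not. (2021), arXiv:1810.12962.

\bibitem{MS:larger}
T.~B. Madsen and A.~Swann, \emph{Multi-toric geometries with larger compact
symmetry}, 2024, arXiv:2407.03693.

\bibitem{Mostert}
P.~S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math.
(2) \textbf{65} (1957), 447--455; errata, \textbf{66} (1957), 589.

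\bibitem{Puttmann}
T.~P\"uttmann, \emph{Homogeneity rank and atoms of actions}, Ann. Global Anal.
Geom. \textbf{22} (2002), 375--399.

\end{thebibliography}

\end{document}
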